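\documentclass[12pt]{article}
\usepackage[a4paper,margin=2cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\let\phi=\varphi
\newcommand{\R}{\mathbb{R}}
\newcommand{\Ci}{C^\circ}
\newcommand{\Ki}{K^\circ}
\newcommand{\eps}{\varepsilon}
\newcommand{\Aut}{\mathrm{Aut}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\title{\sc A short proof of the order theoretic characterisation of
infinite dimensional symmetric cones}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Lemmens, Roelands and Wortel proved, for a class of order unit spaces that
includes the reflexive ones, that the open cone is symmetric exactly when it
admits a gauge-reversing map. We give a short proof of their theorem that uses
neither horofunctions nor derivatives. The symmetries of the cone are defined by
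a formula, and the inner product comes from a greedy spectral decomposition.
Their hypothesis that the atoms span the space is not needed.
\end{abstract}

{\footnotesize\tableofcontents}

\section{Introduction}

A commutative real algebra $(A,\bullet)$ in which
$x^2\bullet(x\bullet y)=x\bullet(x^2\bullet y)$ for all $x$ and $y$ is called a
\emph{real Jordan algebra}. If $A$ is also a Hilbert space and
$\ip{x\bullet y}{z}=\ip{y}{x\bullet z}$ for all $x,y,z$, it is a
\emph{JH-algebra}. Through their cones of squares, the unital JH-algebras
correspond to the \emph{symmetric cones}, that is, the homogeneous self-dual
ones. This is due to Koecher \cite{Koe} and Vinberg \cite{Vin} in finite
dimensions, and to Chu \cite{Chu} in general.

On a symmetric cone the Jordan inverse is \emph{gauge-reversing}: it is an
order-antimorphism that is homogeneous of degree $-1$. Walsh \cite{Wa1}
discovered that no other finite dimensional cone carries such a map. After the
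strictly convex case had been settled in \cite{LRvI}, Lemmens, Roelands and
Wortel \cite{LRW} extended Walsh's theorem to the complete order unit spaces
$(V,C,u)$ that are reflexive or, alternatively, are spanned by their atoms and
satisfy a semi-continuity condition written $C=C_{sc}$. They match atoms with
pure states by means of the Busemann points studied in \cite{Wa2}, and they obtain
symmetries of the cone by differentiating the map along atoms.

Roelands and Tiersma \cite{RT} then showed that any complete order unit space
with a gauge-reversing map is a JB-algebra, which gives a second route to the
theorem of \cite{LRW}. They extend the map to cones of semi-continuous affine
functions, use the extreme vectors found there to prove differentiability and
Hua's identity, and go on to build a quadratic Jordan algebra.

The purpose of this paper is to prove the theorem of \cite{LRW} without either
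apparatus, see Theorem~\ref{T:main}. (The more general result of \cite{RT} is
neither used nor reproved.) The main idea is to turn Hua's identity into a
definition. Given a gauge-reversing map $\Psi$ and $x\in\Ci$, we define $S_x$ by
\[
\Psi(x+y)+\Psi(x+S_x(y))=\Psi(x).
\]
For the inversion of positive definite matrices this gives $S_x(y)=xy^{-1}x$, and
for $x=u$ and $\Psi=S_u$ it is one of Springer's axioms for a Jordan inverse
\cite{Sp}. It can be read off from the formula that $S_x$ is an order reversing
involution whose only fixed point is $x$, and that it is homogeneous of degree
$-1$ on the ray through $x$. A variant of a theorem of Sch\"affer \cite{Sch},
proved in Section~\ref{sec:lin}, shows that one ray is enough.

Section~\ref{sec:sym} contains this construction, together with a midpoint
argument showing that symmetries are gauge-reversing, which replaces the theory of
unique geodesics used in \cite{LRW}. From there we keep the plan of \cite{Wa1,LRW}
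and establish homogeneity and self-duality in turn. The first follows from a
monotone iteration (Section~\ref{sec:hom}) and the second from a greedy
decomposition (Section~\ref{sec:dual}). Up to that point we need only basic facts
about states and the theorems of Hahn--Banach, Krein--Milman and Dini. Jordan
algebras enter in the last section, where Chu's theorem is quoted for the same
purpose as in \cite{LRW}.

\section{Preliminaries}

\subsection{Order unit spaces}

Throughout, $(V,C,u)$ and $(W,K,e)$ are non-zero \emph{order unit spaces}. Thus
$C$ is an Archimedean cone in $V$ with order unit $u$, and $V$ is normed by
$\|x\|:=\inf\{\lambda>0\colon-\lambda u\le x\le\lambda u\}$. The cone is closed.
Its interior $\Ci$ consists of the order units, all of which define equivalent
norms. We write $x\ll y$ for $y-x\in\Ci$, and $[x,y]:=\{z\colon x\le z\le y\}$.

The \emph{states}, i.e., the positive linear functionals with $\phi(u)=1$, form a
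$w^*$-compact convex set $S(V)$, whose extreme points are called \emph{pure}. We
use the following standard facts \cite[Chapter~1]{AS1}. A vector lies in $C$ if
and only if every pure state is nonnegative on it, and
$\|x\|=\max_{\phi\in S(V)}|\phi(x)|$. If $\phi$ is pure and $\rho$ is a linear
functional with $0\le\rho\le\phi$ on $C$, then $\rho=\rho(u)\phi$.

For a state $\phi$ and $t>0$ consider the non-empty open set
\[
H_\phi(t):=\{x\in\Ci\colon\phi(x)<t\}.
\]
The first lemma describes the pure states in terms of the order. Part (i) is a
form of a classical fact about envelopes at extreme points,
cf.\ \cite[Section~I.4]{Al}.

\begin{lemma}\label{L:directed}
Let $s,t>0$.
\begin{enumerate}[(i)]
\item If $\phi$ is a pure state, then $H_\phi(t)$ is directed upwards.
\item If $D\subseteq\Ci$ is non-empty, open and directed upwards, and no $x\in D$
satisfies $x\ge tu$, then $D\subseteq H_\phi(t)$ for some pure state $\phi$.
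\item If $\phi$ is a pure state, $\psi$ is a state and
$H_\phi(s)\subseteq H_\psi(t)$, then $\psi=\phi$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Let $x,y\in H_\phi(t)$. The function
$N(v):=\inf\{\phi(z)\colon z\ge0,\ z\ge v\}$ is sublinear on $V$, so by
Hahn--Banach there is a linear $\rho\le N$ with $\rho(x-y)=N(x-y)$. For $v\in C$
we have $N(-v)=0$ and $N(v)=\phi(v)$. Hence $0\le\rho\le\phi$ on $C$, and
$\rho=c\phi$ with $0\le c\le1$. It follows that
\[
\phi(y)+N(x-y)=c\phi(x)+(1-c)\phi(y)<t .
\]
So there is a $z\ge0$ with $z\ge x-y$ and $\phi(y+z)<t$, and $y+z\in H_\phi(t)$
dominates $x$ and $y$.

(ii) The function $g(\phi):=\sup_{x\in D}\phi(x)\in(0,\infty]$ is lower
semi-continuous on $S(V)$, and it is affine because $D$ is directed. The compact
sets $\{\phi\in S(V)\colon\phi(x)\le t\}$, $x\in D$, are non-empty and directed
downwards, so they have a common point. Thus $\min g\le t$. The minimisers of $g$
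form a closed face of $S(V)$, which contains a pure state $\phi$ by
Krein--Milman. Then $\phi\le t$ on $D$, and the inequality is strict since $D$ is
open.

(iii) By scaling, $s\psi\le t\phi$ on $\Ci$, and hence on $C$. So the state
$\psi$ is a multiple of $\phi$.
\end{proof}

Following \cite{LRW}, let $C_{sc}$ be the cone of those nonnegative functions on
$S(V)$ that are differences of two bounded, nonnegative, $w^*$-upper
semi-continuous affine functions. Evaluation embeds $C$ in $C_{sc}$. Every bounded
affine function on $S(V)$ is the restriction of an element of $V^{**}$
\cite[Proposition~1.11]{AS1}, so $C=C_{sc}$ when $V$ is reflexive. We use this
condition only through the next lemma.

\begin{lemma}\label{L:Dini}
If $C=C_{sc}$, then every non-empty downward directed set $F\subseteq C$, viewed
as a decreasing net, converges in norm to a lower bound $p\in C$ of $F$.
\end{lemma}

\begin{proof}
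The pointwise limit $\phi\mapsto\inf_{x\in F}\phi(x)$ is bounded, nonnegative,
affine and upper semi-continuous on $S(V)$, so it is given by some $p\in C$. In
particular it is continuous, and Dini's theorem makes the convergence uniform.
\end{proof}

\subsection{Gauges and the Thompson metric}

For $x\in C$ and $y\in\Ci$ put $M(x/y):=\inf\{\lambda>0\colon x\le\lambda y\}$. A
bijection $\Psi\colon\Ci\to\Ki$ is \emph{gauge-reversing} if
$M(\Psi(y)/\Psi(x))=M(x/y)$ for all $x,y\in\Ci$. As the cones are closed, this
says that
\[
x\le\lambda y\iff\Psi(y)\le\lambda\Psi(x)\qquad(x,y\in\Ci,\ \lambda>0).
\]
Equivalently, $\Psi$ and $\Psi^{-1}$ reverse the order and
$\Psi(\lambda x)=\lambda^{-1}\Psi(x)$ for all $\lambda>0$, cf.\ \cite{NS}. Since
$x\ll y$ means that $M(x/y)<1$, the maps $\Psi$ and $\Psi^{-1}$ reverse $\ll$ too.

The \emph{Thompson metric} on $\Ci$ is $d_T(x,y):=\log\max\{M(x/y),M(y/x)\}$. Its
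closed ball of radius $\log r$ about $x$ is $[r^{-1}x,rx]$, so it induces the norm
topology. Gauge-reversing maps are $d_T$-isometries, and therefore
homeomorphisms. A \emph{$d_T$-symmetry at $x$} is an involutive isometry of
$(\Ci,d_T)$ whose only fixed point is $x$. If there is one at every point,
$(\Ci,d_T)$ is called a \emph{symmetric Finsler space}.

\subsection{Symmetric cones and Jordan algebras}

Let $\Aut(C)$ be the group of linear bijections of $V$ that map $C$ onto $C$; they
are automatically bounded. We call $\Ci$ \emph{homogeneous} if $\Aut(C)$ is
transitive on it. If in addition $V$ is a Hilbert space in which $C$ is
\emph{self-dual}, meaning that
$C=\{x\in V\colon\ip{x}{y}\ge0\text{ for all }y\in C\}$, then $\Ci$ is a
\emph{symmetric cone}.

Any symmetric bilinear form that is nonnegative on $C\times C$ satisfies
\begin{equation}\label{E:upper}
\ip{h}{h}\le\ip{u}{u}\|h\|^2\qquad(h\in V),
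\end{equation}
as one sees by pairing $\|h\|u-h$ with $\|h\|u+h$, cf.\ \cite{Chu}. So, for a
symmetric cone in a complete order unit space, the Hilbert norm is equivalent to
$\|\cdot\|$ by the open mapping theorem.

The following two results are needed only in Section~\ref{sec:main}. For the
first, see \cite[Theorem~3.1 and the discussion before it]{Chu}.

\begin{theorem}[Chu]\label{T:Chu}
A real Hilbert space with a symmetric open cone $\Omega$ carries a product that
makes it a JH-algebra with unit in $\Omega$ and with $\overline{\Omega}$ as its
set of squares.
\end{theorem}

The second is textbook material on JB-algebras, see
\cite[Theorem~1.11, Proposition~1.21 and Lemma~1.31]{AS2}.

\begin{theorem}\label{T:JB}
Let $(V,C,u)$ be a complete order unit space with a Jordan product for which $u$
is the unit and $-u\le x\le u$ implies $0\le x^2\le u$. Then $V$ is a JB-algebra,
and the Jordan inverse is an order reversing involution of $\Ci$.
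\end{theorem}

\section{Linearity of order-isomorphisms}\label{sec:lin}

Sch\"affer \cite[Corollary~A1]{Sch} showed that an order-isomorphism between open
cones is linear as soon as it is homogeneous on one ray, provided that one of the
spaces is separable and complete; see also \cite[Section~5]{LvIvG}. Our maps will
be homeomorphisms, and for these there is a short proof that needs no such
proviso. It is in the spirit of Kaplansky's recovery of a compact space from the
prime ideals of its lattice of continuous functions \cite{Kap}.

\begin{theorem}\label{T:linear}
Let $f\colon\Ci\to\Ki$ be an order-isomorphism and a homeomorphism. If there is a
$v\in\Ci$ with $f(tv)=tf(v)$ for all $t>0$, then $f$ extends to a linear
order-isomorphism from $V$ onto $W$.
\end{theorem}

\begin{proof}
After changing the order units we may assume that $v=u$ and $f(v)=e$. Then
$x\ge tu$ if and only if $f(x)\ge te$, so $f$ and $f^{-1}$ preserve the hypotheses
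of Lemma~\ref{L:directed}(ii).

Let $\phi$ be a pure state of $W$ and $t>0$. Applying
Lemma~\ref{L:directed}(i) and (ii) twice, we find pure states $\psi_t$ of $V$ and
$\phi'$ of $W$ with
\[
f^{-1}(H_\phi(t))\subseteq H_{\psi_t}(t)\subseteq f^{-1}(H_{\phi'}(t)).
\]
By Lemma~\ref{L:directed}(iii) we have $\phi'=\phi$, so
$f^{-1}(H_\phi(t))=H_{\psi_t}(t)$. These sets increase with $t$, so
Lemma~\ref{L:directed}(iii) also shows that $\psi_t=\psi$ is independent of $t$.
Thus $\phi(f(x))<t$ if and only if $\psi(x)<t$, which means that
$\phi\circ f=\psi$ on $\Ci$.

The pure states separate the points of $W$. Hence $f$ is additive and positively
homogeneous, and so is $f^{-1}$. They extend to mutually inverse linear maps
between $V=\Ci-\Ci$ and $W=\Ki-\Ki$. These are positive, because $x\in C$ if and
only if $x+\Ci\subseteq\Ci$, and likewise for $K$.
\end{proof}

\section{Symmetries and gauge-reversing maps}\label{sec:sym}

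We can now produce a symmetry at every point from a single gauge-reversing map.

\begin{theorem}\label{T:symmetries}
Let $\Psi\colon\Ci\to\Ki$ be gauge-reversing and $x\in\Ci$. For each $y\in\Ci$
there is exactly one $S_x(y)\in\Ci$ with
\begin{equation}\label{E:Hua}
\Psi(x+y)+\Psi(x+S_x(y))=\Psi(x).
\end{equation}
The map $S_x$ is a gauge-reversing $d_T$-symmetry at $x$, and $\Psi\circ S_x$
extends to a linear order-isomorphism $T_x\colon V\to W$.
\end{theorem}

\begin{proof}
The map $\theta(y):=\Psi(x+y)$ is an order-antimorphism and a homeomorphism from
$\Ci$ onto $I:=\{w\in W\colon0\ll w\ll\Psi(x)\}$. The reflection
$R(w):=\Psi(x)-w$ is a continuous order reversing involution of $I$, and its only
fixed point is $\frac12\Psi(x)=\theta(x)$. Equation \eqref{E:Hua} says that
$S_x=\theta^{-1}\circ R\circ\theta$. So $S_x$ is a well-defined continuous order
reversing involution of $\Ci$, and its only fixed point is $x$.

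Since $(1+t)^{-1}+(1+t^{-1})^{-1}=1$, we have $S_x(tx)=t^{-1}x$, and hence
$\Psi(S_x(tx))=t\Psi(x)$ for all $t>0$. By Theorem~\ref{T:linear},
$\Psi\circ S_x$ extends to a linear order-isomorphism $T_x$. Therefore
$S_x=\Psi^{-1}\circ T_x$ is gauge-reversing, and in particular a $d_T$-isometry.
\end{proof}

The converse is \cite[Theorem~3.5]{LRW}. The midpoint in the proof below lies on
the geodesics studied in \cite{Nu,LR}, and the last step is the same as in
\cite{LRW}.

\begin{theorem}\label{T:converse}
If $\sigma$ is a $d_T$-symmetry at $x\in\Ci$, then $\sigma$ is gauge-reversing.
\end{theorem}

\begin{proof}
Let $y\in\Ci$ and $r>1$. As $[y,r^2y]\cap[r^{-2}y,y]=\{y\}$, the only point within
distance $\log r$ of both $ry$ and $r^{-1}y$ is $y$. So $\sigma(y)$ is the only
point within distance $\log r$ of both $v:=\sigma(ry)$ and $w:=\sigma(r^{-1}y)$.
But $r^{-2}v\le w\le r^2v$, which shows that $(v+w)/(r+r^{-1})$ is such a point.
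Hence
\begin{equation}\label{E:midpoint}
\sigma(ry)+\sigma(r^{-1}y)=(r+r^{-1})\sigma(y).
\end{equation}

Choose $a_y,b_y\in V$ such that $g(t):=\sigma(2^ty)-2^ta_y-2^{-t}b_y$ vanishes at
$0$ and $1$. By \eqref{E:midpoint} we have $g(s+t)+g(s-t)=(2^t+2^{-t})g(s)$ for
all $s,t\in\R$. So $g$ vanishes at the integers, then at the dyadic rationals, and
by continuity everywhere. That is,
\begin{equation}\label{E:ray}
\sigma(\lambda y)=\lambda a_y+\lambda^{-1}b_y\qquad(\lambda>0).
\end{equation}
Write $a:=a_x$ and $b:=b_x$, so that $x=a+b$. If $d_T(x,y)=\log c$, then
$0\le\sigma(\lambda y)\le c\,\sigma(\lambda x)$ for all $\lambda>0$. Comparing
leading terms as $\lambda\to\infty$ and as $\lambda\to0$ gives
\begin{equation}\label{E:compare}
0\le a_y\le ca\qquad\text{and}\qquad0\le b_y\le cb.
\end{equation}

Now take $z:=\sigma(2x)=2a+\frac12b$. Since $d_T(x,z)=\log2$, we have $a_z\le2a$
and $b_z\le2b$. Both are equalities, because $a_z+b_z=\sigma(z)=2a+2b$. By
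\eqref{E:ray} it follows that $\sigma(2z)=4a+b=2z$. The fixed point is unique, so
$4a+b=a+b$ and $a=0$. By \eqref{E:compare} every $a_y$ is zero, and hence
$\sigma$ is homogeneous of degree $-1$.

Finally, for $y,y'\in\Ci$ and all sufficiently large $\lambda$,
\[
\log\bigl(\lambda M(y/y')\bigr)=d_T(\lambda y,y')
=d_T(\lambda^{-1}\sigma(y),\sigma(y'))
=\log\bigl(\lambda M(\sigma(y')/\sigma(y))\bigr).\qedhere
\]
\end{proof}

\section{Homogeneity}\label{sec:hom}

To move $y$ to $z$ we solve $S_x(y)=z$ for $x$. By \eqref{E:Hua} this is a fixed
point problem. For matrices it is the familiar description of the geometric mean
in terms of parallel sums.

\begin{theorem}\label{T:homogeneous}
If $C=C_{sc}$ and there is a gauge-reversing map $\Psi\colon\Ci\to\Ki$, then $\Ci$
is homogeneous.
\end{theorem}

\begin{proof}
Let $y,z\in\Ci$, and choose $0<\alpha<\beta$ with $y,z\in[\alpha u,\beta u]$. The
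map
\[
G(x):=\Psi^{-1}\bigl(\Psi(x+y)+\Psi(x+z)\bigr)
\]
is continuous and order preserving on $\Ci$. It leaves $[\alpha u,\beta u]$
invariant, since for $x$ in this interval both summands lie between
$\frac1{2\beta}\Psi(u)$ and $\frac1{2\alpha}\Psi(u)$. The iterates $G^k(\beta u)$
therefore decrease, and by Lemma~\ref{L:Dini} they converge to a fixed point
$x\in[\alpha u,\beta u]$ of $G$. By \eqref{E:Hua} we have $S_x(y)=z$. The map
$T_x^{-1}T_y\in\Aut(C)$ agrees with $S_x\circ S_y$ on $\Ci$, so it sends $y$
to $z$.
\end{proof}

\section{Self-duality}\label{sec:dual}

In this section we assume that $C=C_{sc}$ and that $\Psi\colon\Ci\to\Ki$ is
gauge-reversing, and we write $\iota:=S_u$. As $\Psi=T_u\circ\iota$, applying
$T_u^{-1}$ to \eqref{E:Hua} gives $\iota(u+y)+\iota(u+\iota(y))=u$ for $y\in\Ci$.
The second term is at most $\iota(\iota(y))=y$. So, by continuity,
\begin{equation}\label{E:tangent}
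\iota(u+y)\ge u-y\qquad(y\in C).
\end{equation}

We first attach a vector to each pure state. These vectors take the place of the
atoms in \cite{LRW}. Formula \eqref{E:p} and the bilinear form built from it come
from \cite{Wa1,LRW}, and monotone nets are used to obtain such vectors in
\cite{RT}.

\begin{lemma}\label{L:p}
For each pure state $\phi$ of $V$ there is a $p_\phi\in C$ with
\begin{equation}\label{E:p}
\phi(\iota(x))=M(p_\phi/x)\qquad(x\in\Ci),
\end{equation}
such that the following hold.
\begin{enumerate}[(i)]
\item $\psi(p_\phi)=\phi(p_\psi)$ for all pure states $\phi$ and $\psi$.
\item $\phi(p_\phi)=1$ for all pure states $\phi$.
\item For each non-zero $x\in C$ there is a pure state $\phi$ with
$\|x\|p_\phi\le x$.
\end{enumerate}
\end{lemma}

\begin{proof}
The set $F_\phi:=\iota(H_\phi(1))=\{x\in\Ci\colon\phi(\iota(x))<1\}$ is directed
downwards by Lemma~\ref{L:directed}(i). Let $p_\phi$ be its limit from
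Lemma~\ref{L:Dini}. If $\phi(\iota(x))<1$, then $p_\phi\le x$, so
$M(p_\phi/x)\le1$. If $M(p_\phi/x)<1$, then $p_\phi\ll x$, so $x$ dominates an
element of $F_\phi$ and $\phi(\iota(x))<1$. Scaling $x$ now gives \eqref{E:p}.

(i) By the homogeneity of $\iota$,
\[
\psi(p_\phi)=\inf_{y\in H_\phi(1)}\psi(\iota(y))
=\inf_{y\in\Ci}\phi(y)\,\psi(\iota(y)).
\]
This is symmetric in $\phi$ and $\psi$, because $\iota$ is an involution.

(ii) Write $p:=p_\phi$ and let $t>0$. Taking $x=u$ in \eqref{E:p} shows that
$p\le u$, so $(1+t)p\le u+tp$. Together with \eqref{E:tangent} this gives
\[
1-t\phi(p)\le\phi(\iota(u+tp))=M\bigl(p/(u+tp)\bigr)\le(1+t)^{-1}.
\]
Thus $(1+t)^{-1}\le\phi(p)\le1$, and we let $t\to0$.

(iii) We may assume that $\|x\|=1$. The set $x+\Ci$ is open and directed
downwards. None of its elements is below $u$, since $x\ll u$ would force
$\|x\|<1$. So Lemma~\ref{L:directed}(ii) applies to $\iota(x+\Ci)$ with $t=1$, and
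yields a pure state $\phi$ with $x+\Ci\subseteq F_\phi$. Hence
$p_\phi\le x+\eps u$ for all $\eps>0$.
\end{proof}

Repeated use of part (iii) produces a spectral decomposition.

\begin{lemma}\label{L:spectral}
Each $x\in\Ci$ can be written as $x=\sum_{k=1}^n\lambda_kp_{\phi_k}$, where the
$\lambda_k$ are positive, $\lambda_1=\|x\|$, and the $\phi_k$ are pure states with
$\phi_k(p_{\phi_l})=\delta_{kl}$.
\end{lemma}

\begin{proof}
Put $x_1:=x$. As long as $x_k\ne0$, let $\lambda_k:=\|x_k\|$ and choose a pure
state $\phi_k$ such that $x_{k+1}:=x_k-\lambda_kp_{\phi_k}\in C$. Then
\[
0\le\phi_k(x_{k+1})=\phi_k(x_k)-\|x_k\|\le0 .
\]
For $l>k$ we have $0\le\lambda_lp_{\phi_l}\le x_l\le x_{k+1}$, so
$\phi_k(p_{\phi_l})=0$, and $\phi_l(p_{\phi_k})=0$ by Lemma~\ref{L:p}(i). Applying
$\phi_k$ to $x=\sum_{l\le k}\lambda_lp_{\phi_l}+x_{k+1}$ now gives
$\lambda_k=\phi_k(x)$. If $\eps>0$ is such that $x\ge\eps u$, it follows that
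$\|x_k-x_{k+1}\|\ge\phi_k(x_k-x_{k+1})=\lambda_k\ge\eps$. Decreasing sequences in
$C$ converge by Lemma~\ref{L:Dini}, so the process must stop.
\end{proof}

\begin{theorem}\label{T:selfdual}
If $C=C_{sc}$ and there is a gauge-reversing map $\Psi\colon\Ci\to\Ki$, then $C$
is self-dual for an inner product on $V$ whose norm is equivalent to $\|\cdot\|$.
\end{theorem}

\begin{proof}
The vectors $p_\phi$ span $V$ by Lemma~\ref{L:spectral}. For
$x=\sum_i\alpha_ip_{\phi_i}$ and $y=\sum_j\beta_jp_{\psi_j}$ put
\[
\ip{x}{y}:=\sum_i\alpha_i\phi_i(y)=\sum_j\beta_j\psi_j(x).
\]
The two sums agree by Lemma~\ref{L:p}(i), so their value depends on neither
representation. This is a symmetric bilinear form with $\ip{p_\phi}{y}=\phi(y)$.
By Lemma~\ref{L:spectral} it is nonnegative on $\Ci\times C$, and hence on
$C\times C$ (replace $x$ by $x+\eps u$ and let $\eps\to0$). Conversely, if
$\ip{x}{y}\ge0$ for all $x\in C$, then $\phi(y)\ge0$ for every pure state $\phi$,
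so $y\in C$. In view of \eqref{E:upper}, it remains to show that
$\ip{h}{h}\ge\|h\|^2$ for all $h\in V$.

We first count the terms in a decomposition $x=\sum_{k=1}^n\lambda_kp_{\phi_k}$
from Lemma~\ref{L:spectral}. Since $\lambda_kp_{\phi_k}\le x$, with equality after
applying $\phi_k$, we have $M(p_{\phi_k}/x)=\lambda_k^{-1}$. So \eqref{E:p} gives
\[
\ip{x}{\iota(x)}=\sum_{k=1}^n\lambda_kM(p_{\phi_k}/x)=n .
\]
The left-hand side is continuous in $x$, because $d_T(x,y)\le\log r$ implies
$y\le rx$ and $\iota(y)\le r\iota(x)$, and so
$\ip{y}{\iota(y)}\le r^2\ip{x}{\iota(x)}$. As $\Ci$ is connected, $n=\ip{u}{u}$
for every $x\in\Ci$.

Now let $h\in V$. Replacing $h$ by $-h$ if necessary, we may assume that some
state takes the value $\|h\|$ at $h$. Take $t>\|h\|$ and decompose
$x:=h+tu\in\Ci$ as above, so that $\lambda_1=\|x\|=\|h\|+t$. From
$\ip{p_{\phi_k}}{p_{\phi_l}}=\delta_{kl}$, $\ip{p_{\phi_k}}{u}=1$ and
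$\ip{u}{u}=n$ we obtain
\[
\ip{h}{h}=\ip{x-tu}{x-tu}=\sum_{k=1}^n(\lambda_k-t)^2
\ge(\lambda_1-t)^2=\|h\|^2.\qedhere
\]
\end{proof}

\section{The main theorem}\label{sec:main}

We arrive at the main theorem of \cite{LRW}, without the assumption that the atoms
of $C$ span $V$.

\begin{theorem}\label{T:main}
Let $(V,C,u)$ be a complete order unit space with $C=C_{sc}$; for instance, let it
be any reflexive order unit space. Then the following are equivalent.
\begin{enumerate}[(i)]
\item For some complete order unit space $(W,K,e)$ there is a gauge-reversing map
$\Psi\colon\Ci\to\Ki$.
\item Some point of $\Ci$ admits a $d_T$-symmetry.
\item Every point of $\Ci$ admits a $d_T$-symmetry, i.e., $(\Ci,d_T)$ is a
symmetric Finsler space.
\item For some inner product, $V$ is a Hilbert space in which $\Ci$ is a symmetric
cone.
\item For some inner product and some Jordan product, $V$ is a JH-algebra whose
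unit is $u$ and whose set of squares is $C$.
\end{enumerate}
\end{theorem}

\begin{proof}
A reflexive space is complete, and we noted before Lemma~\ref{L:Dini} that it
satisfies $C=C_{sc}$.

Theorem~\ref{T:symmetries} gives (i)$\Rightarrow$(iii), the implication
(iii)$\Rightarrow$(ii) is trivial, and Theorem~\ref{T:converse} gives
(ii)$\Rightarrow$(i) with $W=V$. As $V$ is complete,
Theorems~\ref{T:homogeneous} and~\ref{T:selfdual} give (i)$\Rightarrow$(iv).

(iv)$\Rightarrow$(v): By Theorem~\ref{T:Chu}, $V$ is a JH-algebra with set of
squares $C$ and some unit $u'\in\Ci$. Choose $T\in\Aut(C)$ with $Tu'=u$, and
transport the product and the inner product along $T$.

(v)$\Rightarrow$(i): Let $-u\le x\le u$, and write $u-x=c^2$ and $u+x=d^2$. Jordan
algebras are power associative, so $u$ and $c$ generate an associative subalgebra,
and it contains $x$. The same holds for $u$ and $d$. Therefore
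\[
2(u-x^2)=(u+x)^2\bullet(u-x)+(u-x)^2\bullet(u+x)
=\bigl((u+x)\bullet c\bigr)^2+\bigl((u-x)\bullet d\bigr)^2\in C,
\]
and so $0\le x^2\le u$. By Theorem~\ref{T:JB} the Jordan inverse is an order
reversing involution of $\Ci$. Being homogeneous of degree $-1$, it is
gauge-reversing.
\end{proof}

\begin{thebibliography}{99}\footnotesize

\bibitem{Al} E.M. Alfsen, \emph{Compact convex sets and boundary integrals},
Springer, 1971.

\bibitem{AS1} E.M. Alfsen and F.W. Shultz, \emph{State spaces of operator
algebras}, Birkh\"auser, 2001.

\bibitem{AS2} E.M. Alfsen and F.W. Shultz, \emph{Geometry of state spaces of
operator algebras}, Birkh\"auser, 2003.

\bibitem{Chu} C.-H. Chu, Infinite dimensional Jordan algebras and symmetric cones,
\emph{J. Algebra} \textbf{491} (2017), 357--371.

\bibitem{Kap} I. Kaplansky, Lattices of continuous functions, \emph{Bull. Amer.
Math. Soc.} \textbf{53} (1947), 617--623.

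\bibitem{Koe} M. Koecher, Positivit\"atsbereiche im $\R^n$, \emph{Amer. J. Math.}
\textbf{79} (1957), 575--596.

\bibitem{LvIvG} B. Lemmens, H. van Imhoff and O. van Gaans, On the linearity of
order-isomorphisms, arXiv:1904.06393.

\bibitem{LR} B. Lemmens and M. Roelands, Unique geodesics for Thompson's metric,
\emph{Ann. Inst. Fourier} \textbf{65} (2015), 315--348.

\bibitem{LRvI} B. Lemmens, M. Roelands and H. van Imhoff, An order theoretic
characterization of spin factors, \emph{Q. J. Math.} \textbf{68} (2017),
1001--1017.

\bibitem{LRW} B. Lemmens, M. Roelands and M. Wortel, Infinite dimensional
symmetric cones and gauge-reversing maps, arXiv:2504.12487.

\bibitem{NS} W. Noll and J.J. Sch\"affer, Orders, gauge, and distance in faceless
linear cones; with examples relevant to continuum mechanics and relativity,
\emph{Arch. Rational Mech. Anal.} \textbf{66} (1977).

\bibitem{Nu} R.D. Nussbaum, Hilbert's projective metric and iterated nonlinear
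maps, \emph{Mem. Amer. Math. Soc.} \textbf{75} (1988), no.~391.

\bibitem{RT} M. Roelands and S. Tiersma, An order-theoretic characterization of
JB-algebras, arXiv:2507.09526.

\bibitem{Sch} J.J. Sch\"affer, Orders, gauge, and distance in faceless linear
cones. II. Gauge-preserving bijections are cone-isomorphisms, \emph{Arch. Rational
Mech. Anal.} \textbf{67} (1978), 305--313.

\bibitem{Sp} T.A. Springer, \emph{Jordan algebras and algebraic groups}, Springer,
1973.

\bibitem{Vin} E.B. Vinberg, Homogeneous cones, \emph{Soviet Math. Dokl.}
\textbf{1} (1960), 787--790.

\bibitem{Wa1} C. Walsh, Gauge-reversing maps on cones, and Hilbert and Thompson
isometries, \emph{Geom. Topol.} \textbf{22} (2018), 55--104.

\bibitem{Wa2} C. Walsh, Hilbert and Thompson geometries isometric to
infinite-dimensional Banach spaces, \emph{Ann. Inst. Fourier} \textbf{68} (2018),
1831--1877.

\end{thebibliography}

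\end{document}
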